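\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Phase Selection in Brownian Pumps with Arbitrary Reservoir Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the stationary state of a long open channel in which
particles with site exclusion hop with arbitrary space- and
time-periodic rates. Each coupling to a reservoir is proved to have a
monotone current-density characteristic, and the crossing of the two
characteristics selects the current and the bulk density. The
minimum/maximum current principles are a special case. They hold for
all couplings if the bulk current has a single hump, and they fail for
weak couplings if it changes sign. We prove that first-order
transitions occur whenever the pump transports a single particle, and
that a traveling wave can produce any continuous current-density
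relation to any accuracy.
\end{abstract}

\maketitle

Transport through a narrow channel can be sustained by a cyclic
modulation or by a static bias. The first mechanism is that of Brownian
motors \cite{motors}. The second is known for boundary-induced phase
transitions: if particles exclude each other, a small change at the
reservoirs can alter the density throughout the channel. The selected
density is predicted by minimum/maximum current principles
\cite{principles}. Dierl, Dieterich, Einax, and Maass \cite{DDEM}
brought the two subjects together for a lattice gas in a traveling wave
potential \cite{Dhar}. They applied the principles to period-averaged
quantities, found five phases for specially designed ``bulk-adapted''
couplings, tested the prediction by simulation, and argued that such
transitions are generic for Brownian motors.

The closest rigorous result known to us is due to Bahadoran
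\cite{Bahadoran}. He proved the principles for time-independent
attractive systems with product invariant measures and reservoirs built
from these measures. For a pump, no such measures are available in
general. Other couplings are known to change the phase diagram
\cite{couplings}, and it has been conjectured that a coupling acts only
through an effective reservoir density (see the introduction of
\cite{Bahadoran}).

Here we prove a selection principle for every periodic pump with site
exclusion and every local coupling by hopping, injection, and ejection.
It needs no knowledge of the stationary measure. It shows when an
effective density exists and what replaces it otherwise, and it yields
a proof that phase transitions are generic. Short arguments are given
in the text, and all others in the Supplemental Material (SM) below.

The channel has sites $1,\ldots,N$, each holding at most one particle.
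Bond $x$ joins sites $x$ and $x+1$. A particle crosses it to a vacant
site with rate $p_x(t)$ to the right and $q_x(t)$ to the left. The bulk
rates are any bounded measurable functions with period $\tau$ in $t$
and integer period $\lambda$ in $x$, and $N$ is a multiple of
$\lambda$. Thermally activated hopping corresponds to
\begin{equation}
p_x=\nu e^{-(\varepsilon_{x+1}-\varepsilon_x)/2},\qquad
q_x=\nu e^{(\varepsilon_{x+1}-\varepsilon_x)/2},
\label{rates}
\end{equation}
and the pump of \cite{DDEM} has $\nu=1$ and
\begin{equation}
\varepsilon_i(t)=iF+A\sin(2\pi i/\lambda-2\pi t/\tau).
\label{wave}
\end{equation}
Bonds $0$ and $N$ lead to the reservoirs, so $p_0,q_N$ are injection
rates and $q_0,p_N$ are ejection rates. We call the bonds $0,\ldots,w$
and $N-w,\ldots,N$ the left and right \emph{contact}. Their rates are
arbitrary bounded $\tau$-periodic functions. The width $w$ and these
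rates do not depend on $N$. A stationary state is a $\tau$-periodic
distribution, and $j_N$ is its period-averaged current. All currents
are counted from left to right.

Three functions describe the system. Start with evenly spaced particles
of density $\rho$. On the infinite line, let $J(\rho)$ be the long-time
mean current. In a semi-infinite channel with only the left or only the
right contact, let $J_L(\rho)$ or $J_R(\rho)$ be the long-time mean
current through that contact. We call $J_L$ and $J_R$ the
\emph{characteristics} of the contacts.

\begin{theorem}\label{t1}
The limits $J,J_L,J_R$ exist and are Lipschitz continuous on $[0,1]$.
The function $J$ is also the limiting stationary current in long closed
channels (rings), and $J(0)=J(1)=0$. The function $J_L$ is
nonincreasing with $J_L(0)\ge0\ge J_L(1)$, and $J_R$ is nondecreasing
with $J_R(0)\le0\le J_R(1)$. Each characteristic is locally constant
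wherever it differs from $J$.
\end{theorem}

We refer to the last property as the \emph{plateau rule}. It implies
that if a characteristic takes a value $j\ne J(\rho)$ at $\rho$, it
equals $j$ on the whole component of $\{J\ne j\}$ that contains $\rho$.
Functions of this type are known as effective boundary conditions for
nonconvex Hamilton--Jacobi equations \cite{Guerand} and scalar
conservation laws \cite{AS}. Theorem~\ref{t1} derives them from the
stochastic dynamics.

By monotonicity, the solutions of $J_L(\rho)=J_R(\rho)$ form a nonempty
interval $[\rho_-,\rho_+]$, on which both sides have a constant value
$j$. Moreover,
\begin{equation}
J(\rho_-)=J(\rho_+)=j.
\label{triple}
\end{equation}
Indeed, if $J(\rho_+)\ne j$, both characteristics are constant near
$\rho_+$, which forces $\rho_+=1$. But then
$J_L(1)\le0\le J_R(1)$ gives $j=0=J(1)$, a contradiction. The argument
for $\rho_-$ is the same. Our main result is that this crossing is what
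the open channel selects.

\begin{theorem}\label{t2}
For every pump and every pair of contacts,
\begin{equation}
\lim_{N\to\infty}j_N=j=\max_{0\le\rho\le1}\min\{J_L(\rho),J_R(\rho)\}.
\label{select}
\end{equation}
For each $\delta>0$, with stationary probability tending to one, every
segment of the channel contains between $\rho_-\ell-\delta N$ and
$\rho_+\ell+\delta N$ particles, where $\ell$ is its length.
\end{theorem}

If the characteristics cross at one point, the macroscopic profile is
therefore flat, with bulk density $\rho_B=\rho_-=\rho_+$. If
$\rho_-<\rho_+$, two different densities carry the selected current,
and we speak of coexistence. Each contact has to be characterized only
once, independently of the other.

To recover the minimum/maximum current principles, put
\begin{equation}
G(a,b)=\begin{cases}\min_{[a,b]}J,&a\le b,\\
\max_{[b,a]}J,&a\ge b.\end{cases}
\end{equation}
We say that a left contact \emph{acts as the density} $r$ if
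$J_L=G(r,\cdot)$, and a right contact if $J_R=G(\cdot,r)$. Suppose the
two contacts act as $r_L$ and $r_R$. Their characteristics then cross
at each point between $r_L$ and $r_R$ where $J=G(r_L,r_R)$. If that
point is unique and $J$ has no flat pieces, Eq.~(\ref{triple}) shows
that it is the only crossing. This is the rule used in \cite{DDEM}.

A left contact acts as $r$ if and only if
\begin{equation}
J_L\ge J\ \text{on }[0,r],\qquad J_L\le J\ \text{on }[r,1].
\label{crit}
\end{equation}
Necessity is clear. Conversely, for $\rho>r$, monotonicity gives
$J_L(\rho)\le G(r,\rho)$. The plateau rule gives $J_L(\rho)=J(\rho')$,
where $\rho'$ is the last point of $[r,\rho]$ at which $J_L=J$, so
equality holds. The case $\rho<r$ is analogous. For a right contact,
both inequalities in (\ref{crit}) are reversed.

If $J$ or $-J$ has a single hump, \emph{every} contact acts as a
density. To see this, let $J$ rise and then fall. A failure of
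(\ref{crit}) for all $r$ means that $J_L(\rho)<J(\rho)$ and
$J_L(\rho')>J(\rho')$ for some $\rho<\rho'$. Then $J(\rho)>J(\rho')$,
so $\rho'$ lies on the falling branch. The plateau rule now gives
$J_L(1)=J_L(\rho')>0$, which is impossible. The other cases follow by
reflection and particle-hole exchange.

The situation is different if the current reverses. Let
$J(\rho_1)>0>J(\rho_2)$ with $\rho_1<\rho_2$. Take any left contact
whose injection and ejection rates are bounded by a constant below
$\min\{J(\rho_1),|J(\rho_2)|\}$. Then $|J_L|$ obeys the same bound, and
(\ref{crit}) fails for every $r$. \emph{No effective density describes
such a contact.} For $\rho_2<\rho_1$, the same holds for weak right
contacts.

We now vary the reservoir densities $\rho_L,\rho_R\in[0,1]$, with
$w=0$. Call a family of contacts \emph{regular} if it has two
properties. First, injection rates are nondecreasing and ejection rates
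nonincreasing in the reservoir density, and both depend continuously on
it in $L^1(0,\tau)$. Second, an empty reservoir only absorbs and a full
one only injects, at rates bounded below by a positive constant. If the
bulk rates are bounded below, an example is the \emph{natural}
coupling. It multiplies the bulk rate of the end bond by $\rho_{L,R}$
for injection and by $1-\rho_{L,R}$ for ejection. Empty and full
reservoirs with natural coupling act as the densities $0$ and $1$
(SM~D).

\begin{theorem}\label{t3}
If $J\not\equiv0$, every regular family has first-order transitions.
More precisely, for uncountably many $\rho_R$ there are
$\rho_L^*\in(0,1)$ and densities $a<c$ such that $\rho_+\le a$ for all
$\rho_L<\rho_L^*$ and $\rho_-\ge c$ for all $\rho_L>\rho_L^*$. The
hypothesis holds whenever the bulk rates are bounded below by a
positive constant and a single particle or a single hole has nonzero
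mean velocity.
\end{theorem}

For the proof, let $J(\rho_0)>0$; the negative case follows by
particle-hole exchange. By SM~D there is a $\kappa\in(0,1]$ with the
following property. As $\rho_L$ goes from $0$ to $1$, $J_L(\rho_0)$
increases continuously from a value $\le0$ to a value
$\ge\kappa J(\rho_0)$. So does $J_R(\rho_0)$ as $\rho_R$ goes from $1$
to $0$. For all but countably many $j\in(0,\kappa J(\rho_0))$, the
equation $J_L(\rho_0)=j$ has a unique solution $\rho_L^*$. Fix such a
$j$, choose $\rho_R$ with $J_R(\rho_0)=j$, and let $(a,c)$ be the
component of $\{J>j\}$ that contains $\rho_0$. By the plateau rule,
$J_R=j$ on $(a,c)$, and $J_L$ equals $j$ either everywhere or nowhere
on $(a,c)$. Hence $J_L<J_R$ there for $\rho_L<\rho_L^*$, and $J_L>J_R$
for $\rho_L>\rho_L^*$. This is the asserted jump. The last sentence of
the theorem is proved in SM~E.

As an example, consider the wave (\ref{wave}) with $\lambda=4$, the
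wavelength simulated in \cite{DDEM}. We show in SM~E that at $F=0$ a
single particle and a single hole both drift with the wave, for every
$A\ne0$ and every $\tau$. It follows that $J\not\equiv0$ for every bias
$F$, so Theorem~\ref{t3} applies. For small $|F|$, $J$ takes positive
values arbitrarily close to $\rho=0$ and negative values arbitrarily
close to $\rho=1$. Transitions then occur with both signs of the
current. The same conclusions hold for all integers $\lambda\ge3$,
except possibly at isolated values of $A$.

Keep $|F|$ small, and attach a weak left contact with rates at most
$\alpha$ and a natural right contact. For $\rho_R=0$ we have
$j=\max_{[0,\rho_+]}J\le\alpha$, so the bulk density tends to $0$ as
$\alpha\to0$. For $\rho_R=1$ we have $j=\min_{[\rho_-,1]}J\ge-\alpha$,
so it tends to $1$. In contrast, any effective left density $r$ would
predict the currents $G(r,0)$ and $G(r,1)$. At least one of these has
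modulus $\ge\min\{J(\rho_1),|J(\rho_2)|\}$, however small $\alpha$ is.

Finally, we ask which functions $J$ can occur. Arbitrary polynomials
vanishing at $0$ and $1$ are known to arise in static models with long
jumps and overtaking \cite{Bahadoran}. For pumps, nearest-neighbor
hopping in a traveling wave already suffices.

\begin{theorem}\label{t4}
Let $f$ be continuous on $[0,1]$ with $f(0)=f(1)=0$, and let
$\delta>0$. There are $\lambda,\tau,\nu$ and a smooth $1$-periodic
function $V$ such that the rates (\ref{rates}) with
$\varepsilon_i(t)=V(i/\lambda-t/\tau)$ give $\max|J-f|<\delta$.
\end{theorem}

In particular, the current can reverse any number of times without any
bias. This is a lattice effect, since traveling waves cannot reverse
the current of Brownian particles in the continuum \cite{Lips}.

The phase diagram can be equally rich. Take an $f$ with $m$ positive
humps of increasing height, separated by zeros. Use a small $\delta$,
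natural couplings, and $\rho_R=0$. Then $J_R(\rho)=\max_{[0,\rho]}J$
has plateaus at $m-1$ different heights, each covering an open interval
$I_k$ on which $J<J_R$. By the plateau rule, $[\rho_-,\rho_+]$ either
contains $I_k$ or avoids it. As $\rho_L$ goes from $0$ to $1$, $J_L$ at
a point of $I_k$ rises continuously from below the plateau to above it.
The bulk density thus skips $I_1,\ldots,I_{m-1}$ in turn, with
coexistence each time. Site exclusion alone allows arbitrarily many
such transitions.

Some questions remain. We have not computed $J$ for the sinusoidal
wave, so the precise five-phase diagram of \cite{DDEM} still rests on
simulation. Whether a particular bulk-adapted coupling acts exactly as
its nominal density is reduced to the test (\ref{crit}). We also do not
describe the profile at coexistence. Our proofs use only locality,
preservation of order, and independence of the noise in different
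periods. We therefore expect, but have not proved, that
Eq.~(\ref{select}) extends to hard rods in flashing and rocking
ratchets.

\onecolumngrid
\bigskip
\begin{center}\textbf{Supplemental Material}\end{center}

Monotone couplings and height functions are established tools for the
bulk behavior of time-independent systems \cite{bulk}. Concentration
combined with subadditivity was used in \cite{CF} to obtain the
effective condition at a traffic junction. Monotone relaxation from the
full configuration goes back to \cite{Liggett}.

In parts A--D we measure time in periods, so that $\tau=1$, and $s,t,T$
are integers. All rates are at most $\Gamma$, and $v=7\Gamma$. Constants
$C$ depend only on $\Gamma$, and all $o(\cdot)$ terms are uniform in the
position $x$. An event is \emph{very likely} if its complement has a
probability that decays faster than any power of the large parameter.
Reflection and particle-hole exchange map our class of models to
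itself, and we use both to omit symmetric cases.

\medskip
\emph{A. Heights.} A \emph{profile} is a real function $h$ on the bonds
with $n_x:=h(x-1)-h(x)\in[0,1]$. Integer profiles are particle
configurations, and the change of $h(x)$ is the net number of particles
that have crossed bond $x$. Give each bond two Poisson clocks, with
rates $p_x$ and $q_x$. When they ring, update respectively
\begin{equation}
h(x)\to\min\{h(x-1),\,h(x+1)+1\},\qquad
h(x)\to\max\{h(x+1),\,h(x-1)-1\}.
\label{update}
\end{equation}
At an end bond, omit the term with the missing neighbor. On integer
profiles these are exactly the exclusion rules, and they preserve the
sitewise order of occupation numbers. The updates commute with
$h\to\lfloor h+a\rfloor$, and $h=\int_0^1\lfloor h+a\rfloor\,da$. A real
profile therefore evolves as an average of particle configurations.

Each update changes one height by at most $1$, preserves the order of
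profiles, and commutes with adding a constant. In particular, it does
not increase the supremum distance of two profiles. For any of our
systems, let $S_tg=\langle h_t\rangle$ with $h_0=g$. Then $S_tg$ is a
profile, $S_t$ is monotone and commutes with constants, and
$|S_tg-g|\le\Gamma t$. We need three further facts.

(i) \emph{Locality.} Suppose two systems have the same bonds and rates
within distance $\ell\ge vt$ of $x$, and $g\le g'$ in this window. Use
common clocks there. The interval on which the order is guaranteed
loses an end bond only when a clock of that bond rings. A Poisson
variable of mean $2\Gamma t$ reaches $\ell$ with probability at most
$e^{2\Gamma t(e-1)-\ell}\le e^{-\ell/2}$. Hence $h_t(x)\le h'_t(x)$
except with probability $2e^{-\ell/2}$. On the exceptional event, the
excess is at most twice the number of rings at $x$. The Cauchy--Schwarz
inequality gives
\begin{equation}
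S_tg(x)\le S'_tg'(x)+C.
\label{local}
\end{equation}

(ii) \emph{Concentration.} For $t\le T$, it is very likely as
$T\to\infty$ that $|h_t(x)-S_tg(x)|\le T^{2/3}$, uniformly in $g$, $x$,
and the system. To prove this, switch off the clocks farther than $vT$
from $x$, and keep only the first $T^{1/12}$ rings of each bond in each
period. By (i) and the Poisson tail bound, this very likely leaves
$h_t(x)$ unchanged, and it changes its mean by $o(1)$. Replacing the
clocks of one period now changes the profile by at most $2T^{1/12}$ in
supremum norm, and later updates do not increase the difference. By
McDiarmid's inequality \cite{McD}, a deviation of $T^{2/3}/2$ has
probability at most $2\exp(-T^{1/6}/8)$.

The Markov property gives $S_{t+s}g=\langle S_sh_t\rangle$. Apply (ii)
with $T=t+s$ at all bonds within distance $vT$ of $x$, and then
(\ref{local}). The result is
\begin{equation}
|S_{t+s}g-S_sS_tg|\le C(t+s)^{2/3}.
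\label{semi}
\end{equation}

(iii) \emph{Growth rates.} By (\ref{semi}), $a_t=\sup_x(S_tg-g)$
satisfies $a_{t+s}\le a_t+a_s+C(t+s)^{2/3}$. So $a_t/t$ has a finite
limit $\gamma^+(g)$ \cite{dBE}. Likewise, $\inf_x(S_tg-g)/t$ has a limit
$\gamma^-(g)$. Summing the errors along the times $s,2s,4s,\ldots$
gives, for every $s$,
\begin{equation}
\frac{\inf(S_sg-g)}{s}-Cs^{-1/3}\le\gamma^-(g)\le\gamma^+(g)
\le\frac{\sup(S_sg-g)}{s}+Cs^{-1/3}.
\label{barrier}
\end{equation}
Changing $g$ by a bounded function does not change $\gamma^\pm(g)$. In
a finite channel, therefore, $\gamma^\pm(g)=j_N$ for every $g$ and every
stationary state. The same holds on a ring with a given particle
number.

\medskip
\emph{B. Proof of Theorem~\ref{t1}.} Let $e_\rho(x)=-\rho x$. It is
within distance $1$ of the profile of evenly spaced particles. On the
line, $S_te_\rho-e_\rho$ is $\lambda$-periodic, so its oscillation is at
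most $\lambda$. Thus $\gamma^+=\gamma^-=:J(\rho)$, and
\begin{equation}
S_te_\rho=e_\rho+J(\rho)t+o(t).
\label{flat}
\end{equation}
Clearly $J(0)=J(1)=0$. For a ring of $N$ sites whose density tends to
$\rho$, use (\ref{local}), (\ref{flat}), and (\ref{barrier}) with
$s=\lfloor N/4v\rfloor$. They show that its current tends to $J(\rho)$.

On the half-line $x\ge0$, put $d_t=S_te_\rho-e_\rho-J(\rho)t$. The
limits $\mu^+=\lim\sup_xd_t(x)/t$ and $\mu^-=\lim\inf_xd_t(x)/t$, where
the supremum and infimum are over $x$, exist by (iii). Since
$d_t(x)=o(t)$ for $x>w+vt$, we have $\mu^-\le0\le\mu^+$.

Suppose $\mu^+>0$. Fix a small $\delta>0$ and let
$s=\lfloor\delta t\rfloor$. For $x>w+vs$, Eqs.~(\ref{semi}),
(\ref{local}), and (\ref{flat}) give
\[
d_t(x)\le\sup d_{t-s}+o(t)=(1-\delta)\mu^+t+o(t).
\]
For large $t$, the supremum of $d_t$ is thus attained at some
$x\le w+vs$. Since $d_t$ changes by at most $1$ per bond,
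$d_t(0)\ge(\mu^+-v\delta)t-o(t)$. As $\delta$ is arbitrary,
$d_t(0)/t\to\mu^+$. In the same way, $\mu^-<0$ implies
$d_t(0)/t\to\mu^-$. So at most one of $\mu^\pm$ is nonzero, and if both
vanish then $d_t(0)/t\to0$. In every case
$J_L(\rho)=\lim S_te_\rho(0)/t$ exists, and on the half-line
\begin{equation}
\gamma^+(e_\rho)=\max\{J_L(\rho),J(\rho)\},\qquad
\gamma^-(e_\rho)=\min\{J_L(\rho),J(\rho)\}.
\label{half}
\end{equation}

By (\ref{local}), $J$ and $J_L$ have Lipschitz constant $v$. The
function $J_L$ is nonincreasing because $e_\rho$ decreases with $\rho$
on $x\ge0$. Every profile satisfies $h(x)\le h(0)\le h(x)+x$. Taking
$x>w+vt$ and $\rho=0$ or $1$ gives $J_L(0)\ge0\ge J_L(1)$.

For the plateau rule, suppose $J_L(\rho)>J(\rho)$ and
$v|\rho-\rho'|\le J_L(\rho)-J(\rho)$. For large $s$, let $\psi$ be the
profile that equals $e_\rho$ up to $\lceil3vs\rceil$ and has density
$\rho'$ beyond. For $x\le2vs$, Eqs.~(\ref{local}) and (\ref{half}) give
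\[
S_s\psi(x)\le\psi(x)+J_L(\rho)s+o(s).
\]
For $x>2vs$, the window of radius $vs$ avoids the contact. In this
window, $\psi(y)\le\psi(x)-\rho(y-x)+vs|\rho-\rho'|$. Hence
\[
S_s\psi(x)\le\psi(x)+[J(\rho)+v|\rho-\rho'|]s+o(s)
\le\psi(x)+J_L(\rho)s+o(s).
\]
Since $\psi-e_{\rho'}$ is bounded, (\ref{barrier}) yields
$J_L(\rho')\le\gamma^+(e_{\rho'})=\gamma^+(\psi)\le J_L(\rho)+o(1)$.
Letting $s\to\infty$ gives $J_L(\rho')\le J_L(\rho)$. For $\rho'$ close
enough to $\rho$, continuity lets us exchange their roles, so
$J_L(\rho')=J_L(\rho)$. The case $J_L<J$ and the right contact follow by
symmetry.

\medskip
\emph{C. Proof of Theorem~\ref{t2}.} Take $\rho=\rho_+$, where
$J_L=J=J_R=j$ by (\ref{triple}), and $s=\lfloor N/4v\rfloor$. For large
$N$, a window of radius $vs$ meets at most one contact. By
(\ref{local}) and (\ref{half}), the channel satisfies
$S_se_\rho=e_\rho+js+o(s)$. Now (\ref{barrier}) gives $j_N\to j$. The
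expression for $j$ in (\ref{select}) follows from the monotonicity of
$J_L$ and $J_R$.

For the density, fix $\eta>0$, and let $s=\lfloor\eta N/2v\rfloor$ and
$K=\lceil N^{1/5}\rceil$. Start from the full channel and put
$H_k=S_{ks}e_1$. Because the updates preserve the order of occupation
numbers, every mean occupation is nonincreasing in $k$. Their sum lies
between $0$ and $N$. So for some $k<K$, this sum drops by at most $N/K$
in the next step, and $H_{k+1}-H_k$ has oscillation at most $N^{4/5}$.
Write $H=H_k$. Since $Ks=O(N^{6/5})$, Eq.~(\ref{semi}) shows that
$S_sH-H$ is constant up to $O(N^{4/5})$. By (\ref{barrier}), the
constant is $j_Ns+O(N^{4/5})$. Therefore
\begin{equation}
S_sH=H+js+o(N).
\label{stat}
\end{equation}

We claim that for large $N$ and all $x_1<x_2$,
\begin{equation}
H(x_1)-H(x_2)\le\rho_+(x_2-x_1)+2\eta N.
\label{mass}
\end{equation}
Suppose this fails for infinitely many $N$. Then $\rho_++2\eta\le1$.
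Fix $\rho\in I=[\rho_+,\rho_++\eta]$ and put $W=H-e_\rho$, so that
$W(x_1)-W(x_2)\ge\eta N$. Let $x_0$ maximize $W$ on $[0,x_2]$. As $W$
changes by at most $1$ per bond, $x_0\le x_2-\eta N$. The window of
radius $vs$ around $x_0$ thus avoids the right contact. In it,
$H\le e_\rho+W(x_0)$, with equality at $x_0$. Comparing with the left
half-line by (\ref{local}), (\ref{half}), and (\ref{stat}) gives the
first of the inequalities
\begin{equation}
j\le\max\{J_L(\rho),J(\rho)\},\qquad j\ge\min\{J_R(\rho),J(\rho)\}
\qquad(\rho\in I).
\label{two}
\end{equation}
The second follows in the same way from a minimizer of $W$ on
$[x_1,N]$.

On $I$ we have $J_L\le j$, with equality at $\rho_+$. If $J_L$ were not
constant on $I$, there would be a point of $I$ where $J_L<j$ and $J_L$
is not locally constant. The plateau rule gives $J=J_L<j$ at that point,
contrary to (\ref{two}). Hence $J_L=j$ on $I$, and likewise $J_R=j$.
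This contradicts the definition of $\rho_+$ and proves (\ref{mass}).

By (ii), the process started from the full channel is very likely
within $O(N^{4/5})$ of $H$ at time $ks$, at all bonds. Its occupation
numbers dominate those of a stationary process driven by the same
clocks. During one further period, it is very likely that no bond rings
more than $N^{1/2}$ times. So (\ref{mass}) with $\eta=\delta/3$ gives the
upper bound of the theorem at every phase of the cycle. Particle-hole
exchange gives the lower bound.

\medskip
\emph{D. Dependence on the contact.} The first update in (\ref{update})
never lowers a height, and the second never raises one. Hence the
currents are nondecreasing in each $p_x$ and nonincreasing in each
$q_x$. A ring that occurs in only one of two coupled systems increases
their supremum distance by at most $1$. A change of $p_0,q_0$ therefore
changes $J_L$ by at most the period average of
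$|\Delta p_0|+|\Delta q_0|$. For a regular family, $J_L(\rho)$ is thus
continuous and nondecreasing in $\rho_L$. It is $\le0$ at $\rho_L=0$,
where nothing is injected.

Next, let $w=0$ and let $p(t)$ be the bulk rate of bond $0$. Suppose the
contact never ejects and injects at a rate of at least $\kappa p(t)$,
with $0<\kappa\le1$. We claim that
\begin{equation}
J_L\ge\kappa J.
\label{kappa}
\end{equation}
By monotonicity we may take the rate equal to $\kappa p(t)$. Couple the
half-line profile $h$ to a profile $g$ on the line, both started from
$e_\rho$. At bond $0$, the profile $g$ has additional rightward rings at
rate $(1-\kappa)p$. Only these can increase
$D=\sup_{x\ge0}[g(x)-h(x)]$. Each increases it by at most
$1-n_1=1-h(0)+h(1)$, because $g(0)\le g(1)+1\le h(1)+1+D$. Since
$\langle h_t(0)\rangle=\kappa\int_0^tp\,\langle1-n_1\rangle\,dt'$, we
obtain
\[
\langle g_t(0)\rangle\le\langle h_t(0)\rangle+\langle D_t\rangle
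\le\langle h_t(0)\rangle+\frac{1-\kappa}{\kappa}\langle h_t(0)\rangle .
\]
Dividing by $t$ proves (\ref{kappa}). By symmetry, $J_R\ge\kappa J$ for
an empty right reservoir that absorbs at least $\kappa$ times as fast as
the bulk bond. In a regular family, both conditions hold for some
$\kappa>0$, as used for Theorem~\ref{t3}. For a full left reservoir with
natural coupling, $\kappa=1$, and (\ref{crit}) holds with $r=1$. The
other three extreme natural contacts follow by symmetry.

\medskip
\emph{E. Dilute limit and the sinusoidal wave.} Let the bulk rates be
bounded below, and let $u$ and $u'$ be the mean velocities of a single
particle and a single hole. We show that, as $d\to\infty$ through
multiples of $\lambda$,
\begin{equation}
d\,J(1/d)\to u,\qquad d\,J(1-1/d)\to-u'.
\label{dilute}
\end{equation}
This completes the proof of Theorem~\ref{t3}.

Again set $\tau=1$. Let $g$ be the profile with particles on
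$d\mathbb Z$, and let $s=\lfloor d/3v\rfloor$. The position of a lone
particle modulo $\lambda$ is a finite irreducible Markov chain. By the
standard moderate-deviation bound, its displacement in $s$ periods is
very likely within $s^{2/3}$ of $us$. By the Poisson bound in (i), it
very likely stays closer than $d/2$ to its starting point. So it is very
likely that the particles within distance $2d^6$ of the origin meet no
other particle, and that each advances by at least $B$. Here $B$ is the
largest multiple of $\lambda$ below $us-s^{2/3}$. This gives
$h_s\ge g(\cdot-B)$ on $[-d^6,d^6]$.

By (i) and invariance under shifts by $\lambda$, we can repeat this step
$k=d^4$ times, losing $vs$ bonds at each end of the window per step. We
obtain $S_{ks}g(0)\ge g(0)+kB/d-C$. The function $S_{ks}g-g$ is
$d$-periodic with oscillation at most $2$. Hence (\ref{barrier}) gives
\[
J(1/d)\ge\frac{B}{sd}-\frac{C}{ks}-C(ks)^{-1/3}=\frac{u+o(1)}{d}.
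\]
The upper bound is analogous, and particle-hole exchange gives the
second limit in (\ref{dilute}).

For the wave (\ref{wave}), a hole sees the potential $-\varepsilon$, and
changing the sign of $A$ is a time shift. Thus $u'(F)=u(-F)$. The
velocity $u(F)$ is continuous, and it is nonincreasing by part D. All
claims in the main text therefore follow from (\ref{dilute}) once
$u(0)\ne0$ is known, with $u(0)>0$ for the stated signs. If $u(0)<0$,
the signs of $J$ are reversed, and the weak contact has to be placed at
the right end.

Let $F=0$, $\lambda=4$, $A\ne0$, $\omega=2\pi/\tau$, and
$\Delta(t)=A(\cos\omega t+\sin\omega t)$. Then
\[
\varepsilon_1-\varepsilon_0=\varepsilon_2-\varepsilon_3=\Delta(t),\qquad
\varepsilon_2-\varepsilon_1=\varepsilon_3-\varepsilon_0=\Delta(t-\tau/4).
\]
Modulo $4$, put $\sigma_1=1$ on sites $1,2$ and $\sigma_2=1$ on sites
$2,3$, and let each be $-1$ elsewhere. These two variables flip
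independently. In the periodic state, $\langle\sigma_1\rangle=m(t)$ and
$\langle\sigma_2\rangle=m(t-\tau/4)$, where
\[
\dot m=\beta\,(m_{\rm eq}-m),\qquad \beta=2\cosh(\Delta/2),\qquad
m_{\rm eq}=-\tanh(\Delta/2),\qquad m(t+\tau/2)=-m(t).
\]
The net current from site $0$ to site $1$ is
$[1-m(t-\tau/4)]\dot m(t)/4$, and $u$ is four times its average. Hence
\[
u\tau=-\int_0^\tau m(t-\tau/4)\,\dot m(t)\,dt .
\]
The function $(m_{\rm eq}-m)e^{\int\beta}$ has derivative
$\dot m_{\rm eq}e^{\int\beta}$. It is thus strictly monotone on each of
the two half-periods on which $m_{\rm eq}$ is, and $\dot m$ has at most
two zeros per period. After a time shift, $m$ increases strictly from
$-\hat m$ to $\hat m$ on $[0,\tau/2]$. For $t\in[0,\tau/4]$, put
$y=m(t)$ and $z=m(t+\tau/4)$, and let $\mu=m(\tau/4)$. Then $y$ rises
from $-\hat m$ to $\mu$, while $z$ rises from $\mu$ to $\hat m$.
Antiperiodicity and integration by parts give
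\[
u\tau=2\int(z\,dy-y\,dz)=4\Big(\int z\,dy-\hat m\mu\Big)
>4[\mu(\mu+\hat m)-\hat m\mu]=4\mu^2\ge0 .
\]

For any integer $\lambda\ge3$, put $k=2\pi/\lambda$ and
$\Lambda=2-2\cos k$. Write the occupation probabilities of the single
particle as $(1+\phi_x)/\lambda$. To first order in $A$,
$\dot\phi=\nabla^2(\phi+\varepsilon)$. The complex amplitude of $\phi$
is therefore that of $\varepsilon$ times $-\Lambda/(\Lambda-i\omega)$.
With a bar denoting the average over $x$ and $t$,
\[
u=-\tfrac12\,\overline{(\phi_x+\phi_{x+1})(\varepsilon_{x+1}-\varepsilon_x)}
+O(A^3)=\frac{A^2\Lambda\omega\sin k}{2(\Lambda^2+\omega^2)}+O(A^3).
\]
As $u$ is analytic in $A$, it vanishes only at isolated values of $A$.

\medskip
\emph{F. Proof of Theorem~\ref{t4}.} We first build a deterministic
pump and then realize it with the rates (\ref{rates}). Let
$\lambda\ge3$. A \emph{gate} applies one of the two updates
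(\ref{update}) at all bonds of one residue class modulo $\lambda$.
Starting from $e_\rho$, the occupations remain $\lambda$-periodic, and
each cell of $\lambda$ consecutive sites holds the mass $y=\lambda\rho$.
A fixed sequence of gates (bubble sort) packs the mass in any chosen
block of each cell to the left or to the right. This holds for real
profiles because it holds for particle configurations.

Number the sites of a cell $1,\ldots,\lambda$. For
$1\le k\le\lambda-1$, perform four steps: pack the cell to the left;
pack sites $k,\ldots,\lambda$ to the right; pack sites $1,\ldots,k$ to
the right; apply the rightward gate at the cell boundary. Before the
last step, $n_\lambda=\min\{1,(y-k+1)^+\}$ and $n_1=(y-\lambda+1)^+$.
The mass that crosses the boundary is therefore
\[
\min\{n_\lambda,1-n_1\}=\min\{1,\,(y-k+1)^+,\,\lambda-y\},
\]
whatever the initial arrangement was. This is the piecewise linear
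interpolation of the indicator of $k\le y\le\lambda-1$ between integer
values of $y$. The mirror-image sequence transports the opposite
amount.

Fix an integer $M$ and put $c_n=\lfloor Mf(n/\lambda)\rfloor$, so that
$c_0=c_\lambda=0$. For each $k$, perform the above sequence
$c_k-c_{k-1}$ times, using the mirror image if this number is negative.
Add one packing operation, so that the list is not empty. The resulting
\emph{round} of $Q$ gates moves the mass $c(y)$ across the cell
boundary, where $c$ is the linear interpolation of the $c_n$. Shift each
round by one site relative to the preceding one. Moving the reference
bond changes the height by at most $1$. So the long-time transport
through a fixed bond is within $1$ of $c(\lambda\rho)$ per round.

We realize a gate by a sawtooth pulse of duration $e^{-3E/8}/\nu$. The
energy drops by $E$ across each target bond in the desired direction,
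and it rises by $E/(\lambda-1)$ across each other bond. The desired
clock of a target bond then rings $e^{E/8}$ times on average. All other
clocks of a bond together ring at most $2e^{-E/8}$ times on average.
Choose $\nu$ so that a round lasts the time $M$, and put
$\tau=\lambda M$. The shift between rounds means
$\varepsilon_{i+1}(t+\tau/\lambda)=\varepsilon_i(t)$. Hence
$\varepsilon_i(t)=V(i/\lambda-t/\tau)$ for a $1$-periodic step function
$V$. We smooth its steps over intervals so short that the mean number of
rings of a bond during these intervals, per pulse, tends to $0$ as
$E\to\infty$. All such rings are counted as undesired.

It remains to bound the effect of noise. In pulse $l$, let $\xi_l(x)$ be
the number of undesired rings at $x$, plus $1$ if $x$ is a target bond
without a desired ring. The actual pulse and the ideal gate, applied to
the same profile, differ at $x$ by at most
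\[
\zeta_l(x)=2[\xi_l(x-1)+\xi_l(x)+\xi_l(x+1)].
\]
For a bond that is not a target, the difference is at most $\xi_l(x)$.
For a target bond it vanishes if $\zeta_l(x)=0$, and it is always at
most $\xi_l(x-1)+1$. Ideal gates are monotone, commute with constants,
and have range $1$. So the distance $D_l(x)$ between the noisy and ideal
heights after $l$ pulses satisfies
\[
D_l(x)\le\max_{|x'-x|\le1}D_{l-1}(x')+\zeta_l(x).
\]
Thus $D_l(0)$ is bounded by a maximum over $3^l$ paths, each carrying a
sum of $l$ independent variables $\zeta$. By Jensen's inequality, for
any $a>0$,
\[
\langle D_l(0)\rangle\le\frac la\Big(\ln3+\ln\sup_{l',x}
\big\langle e^{a\zeta_{l'}(x)}\big\rangle\Big).
\]
For fixed $a$, the supremum tends to $1$ as $E\to\infty$. Taking $a=2Q$
and then $E$ large makes the error at most $1$ per round, uniformly in
$\rho$. Altogether,
\[
|J(\rho)-c(\lambda\rho)/M|\le2/M .
\]
Since $f$ is uniformly continuous, $c(\lambda\rho)/M\to f(\rho)$
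uniformly as $\lambda,M\to\infty$. This proves the theorem.

\end{document}
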